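\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pulse}{\hat{\mathbf u}}
\newcommand{\w}{\mathbf w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Counting the unstable modes of critical pulses in slow-fast excitable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear theory of ignition in excitable media assumes that the slow travelling pulse has exactly one unstable mode. We determine its whole unstable spectrum in the slow-fast limit, for two-component models with monotone coupling in which the recovery variable enters the fast kinetics with a power $q$. Apart from the ignition mode, the unstable eigenvalues are given by the zeros of $1+q\int_0^\infty p(y)\ee^{-\mu y}\dd y$, where $p$ is an explicit probability density. The assumption always holds for $q=1$, and can fail for every $q\ge2$. In a polynomial family of FitzHugh-Nagumo type we count the unstable modes exactly and show that their number is unbounded. It also tends to infinity with $q$ for fixed kinetics. The stimulus cannot be tuned to cancel the extra modes, and their onset produces modulated pulses. We further prove the previously formal asymptotics of the pulse and its eigenfunctions, and find the limits of the strength-extent curves predicted by all three known shift selectors. The systematic error of the translational selector is set by the mean of $p$.
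\end{abstract}

\maketitle

\section{Introduction}

An excitable medium answers a localized stimulus either by returning to rest or by emitting waves. The strength-extent curve separates these outcomes, and it can be approximated by linearizing about an unstable ``critical solution''~\cite{IB,BISB}. We consider this approach for
\begin{equation}\label{rde}
u_t=u_{xx}+F(u,v),\qquad v_t=\gamma G(u,v),\qquad x\in\mathbb R,
\end{equation}
with the rest state at the origin and $0<\gamma\ll1$.

Here the critical solution is a slow pulse $\pulse=(\hat u,\hat v)(\xi)$, where $\xi=x-ct$ and $c>0$. Its linearization on $L^2(\mathbb R)^2$ is
\[
\LL=\begin{bmatrix}\partial_\xi^2+c\partial_\xi+F_u&F_v\\ \gamma G_u&c\partial_\xi+\gamma G_v\end{bmatrix}.
\]
We call the number of eigenvalues with positive real part, counted with multiplicity, the \emph{index} of the pulse. It is the codimension of the centre-stable manifold~\cite{BJ}, so that manifold can serve as a threshold only if the index is one.

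For the FitzHugh-Nagumo (FHN) model, the slow pulse exists~\cite{Hastings,KSS} and has one positive eigenvalue~\cite{Flores}. Expansions of its eigenfunctions were obtained in Ref.~\cite{BB}. Marcotte and Biktashev~\cite{MB} extended the formal asymptotics to general kinetics. These include the degenerate case in which $F$ depends on $v$ through $v^q$ with $q>1$, as in the Karma model~\cite{Karma}. They compared three rules for positioning the pulse relative to the stimulus, and found numerically that one of them deteriorates as $q$ grows. Their theory takes the index to be one, as does its later extension to quenching~\cite{Marcotte}.

In this work we prove the asymptotics of Ref.~\cite{MB} and compute the index. Near the origin, the eigenvalues $\lambda$ obey a delay equation for $\mu=\lambda/c$,
\begin{equation}\label{D}
D(\mu):=1+q\int_0^\infty p(y)\,\ee^{-\mu y}\,\dd y=0,
\end{equation}
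where $p$ is a probability density. The degeneracy exponent is thus the gain of a delayed negative feedback. We show that $q=1$ is the only exponent for which monotone coupling guarantees index one.

Delay equations are known to govern oscillations of fast pulses on rings~\cite{CGK,GK} and the motion of particles that interact with their own trail~\cite{KG}. Unstable eigenvalues also accumulate for FHN pulses with long canard segments~\cite{CRS}. Cytrynbaum and Lewis~\cite{CL} found numerically that the slow pulse can lose its role as the threshold through a global bifurcation. The instability found here is local and concerns a single slow pulse on the line. To our knowledge it has not been described before.

The paper is arranged as follows. We first recall the linear theory, construct the pulse, derive \eqref{D}, and find the limits of the predicted curves. We then describe how the zeros of $D$ are counted, and apply this to particular models. No numerical computation is used.

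\section{Theory}

\subsection{Linear theory of critical excitations}

The stimulus sets $u=U_s$ on an interval of length $x_s$, with $u=0$ elsewhere and $v=0$. In the frame of the pulse this interval is $I_y=[y-x_s/2,\,y+x_s/2]$, and the shift $y$ is free. We write $\ip{\cdot}{\cdot}$ for the bilinear integral over $\mathbb R$ and $\|\cdot\|$ for the $L^2$ norm. Left eigenfunctions $\w=(w^u,w^v)$ are eigenfunctions of the transposed operator.

The difference between the stimulus and the pulse contains the corresponding mode with amplitude
\begin{equation}\label{amp}
\mathcal A_{\w}=U_s\int_{I_y}w^u\,\dd\xi-\ip{\w}{\pulse}.
\end{equation}
Let $\w_1$ belong to the ignition eigenvalue $\sigma_1>0$, and $\w_2$ to the translational eigenvalue $0$. The criticality condition $\mathcal A_{\w_1}=0$ gives a prediction $U_s(y)$. The three shift selectors of Ref.~\cite{MB} then fix $y$:
\begin{enumerate}
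\item the first minimizes the positive values of $U_s(y)$;
\item the second makes the $L^2$ distance from the pulse stationary, so that $\int_{I_y}\hat u'\,\dd\xi=0$;
\item the third requires $\mathcal A_{\w_2}=0$.
\end{enumerate}

\subsection{The kinetics and the delay kernel}

Let $F,G$ be smooth and vanish at the origin. Put $f(u)=F(u,0)$ and $g(u)=G(u,0)$. We assume throughout:
\begin{itemize}
\item[(A1)] $f'(0)=-r^2$ with $r>0$, and $\phi''+f(\phi)=0$ has a positive even solution vanishing at infinity, the critical nucleus.
\item[(A2)] $F(u,v)=f(u)-h(u)v^q+O(v^{q+1})$ for an integer $q\ge1$, and $G_v(0,0)<0$.
\item[(A3)] $h>0$ on $(0,\phi(0))$, $g$ is nondecreasing on $[0,\phi(0)]$, and $g(\phi(0))>0$.
\end{itemize}
Then $\phi$ decreases for $\xi>0$, has $\phi''(0)<0$, and decays like $\ee^{-r|\xi|}$. By Sturm theory, $L_0=\partial_\xi^2+f'(\phi)$ has one positive eigenvalue $\sigma_0$, with an even eigenfunction $\chi>0$. It has a simple zero eigenvalue with eigenfunction $\phi'$, and the rest of its spectrum is negative and bounded away from zero.

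Define
\begin{gather}
W(\xi)=\int_\xi^\infty g(\phi)\,\dd\xi',\qquad N=\int_{\mathbb R}h(\phi)\phi'\,W^q\,\dd\xi,\nonumber\\
p(y)=\frac1N\int_{\mathbb R}h(\phi(\xi))\,\phi'(\xi)\,W(\xi)^{q-1}\,g(\phi(\xi+y))\,\dd\xi,\qquad y\ge0.\label{p}
\end{gather}
The function $h(\phi)\phi'$ is odd, and positive for $\xi<0$. For $\xi>0$ and $y\ge0$ we have $W(-\xi)>W(\xi)\ge0$ and $g(\phi(y-\xi))\ge g(\phi(y+\xi))\ge0$. Pairing $\xi$ with $-\xi$ therefore gives $N>0$ and $p\ge0$. Integration over $y$ gives $\int_0^\infty p=1$. We denote the mean of this density by
\[
\tau=\int_0^\infty y\,p(y)\,\dd y>0.
\]

Since $p(y)\le C(1+y)\ee^{-ry}$, the function $D$ is analytic for $\re\mu>-r$. It satisfies $D(0)=q+1$ and $D'(0)=-q\tau$, and it tends to $1$ at infinity in $\re\mu\ge0$. Hence it has finitely many zeros in that half-plane. None of them is real, because $p\ge0$.

\subsection{Asymptotic structure of the critical pulse}

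We use the scaling of Ref.~\cite{MB},
\[
\eps=\gamma^{1/(q+1)},\qquad \eta=\eps^q,\qquad v=\eps V,\qquad c=\eta\kappa .
\]
The function $P(u,V,\eps)=\eps^{-q}[f(u)-F(u,\eps V)]$ is smooth, with $P(u,V,0)=h(u)V^q$. Travelling waves satisfy
\begin{equation}\label{tw}
u''+f(u)=\eta\,(P-\kappa u'),\qquad \kappa V'=-G(u,\eps V).
\end{equation}
We follow the geometric construction known for FHN~\cite{Szmolyan,KSS}, and for the moment treat $\eta,\eps,\kappa$ as independent parameters.

At $\eta=\eps=0$, the segment $u=u'=0$, $|V|\le K$, consists of equilibria with transverse exponents $\pm r$. The orbit $(\phi,\phi',W/\kappa)$ leads from its point $V=W(-\infty)/\kappa$ to the origin; we take $K$ larger than this value. By Fenichel's theorem~\cite{Fenichel}, the segment persists as a locally invariant curve $M$ through the origin. This curve has a local unstable manifold $\mathcal W^u$, whose orbits approach orbits on $M$ exponentially as $\xi\to-\infty$. Both manifolds have any prescribed finite smoothness, jointly with the parameters.

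The cutoff in that construction need only alter the $V$ equation. At $\eta=0$ the $u$ equation still decouples, so $M$ is then the original segment and $\mathcal W^u$ is its product with the unstable curve of $u''+f(u)=0$.

The strong stable manifold of the origin and $\mathcal W^u$ both cross the plane $u'=0$ near $u=\phi(0)$. Let $d(\eta,\eps,\kappa)$ be the $u$ coordinate of the first minus that of the second, at the same value of $V$. Then $d$ is smooth and vanishes at $\eta=0$.

The energy $u'^2/2+\int_0^uf$ has derivative $\eta u'(P-\kappa u')$. Set $\eps=0$ and integrate this derivative forwards along the stable orbit. Integrate it also backwards along the unstable orbit, over a length $C\log(1/\eta)$, after which the energy is $O(\eta^2)$. Dividing by $\eta$ and letting $\eta\to0$ gives
\[
f(\phi(0))\,\partial_\eta d(0,0,\kappa)=\kappa\|\phi'\|^2-\kappa^{-q}N.
\]
The right-hand side has the simple zero
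\begin{equation}\label{kappa}
\kappa_0=\bigl(N/\|\phi'\|^2\bigr)^{1/(q+1)}.
\end{equation}
We apply the implicit function theorem to $d/\eta$ and restore $\eta=\eps^q$. This gives an orbit lying in both manifolds, with $\kappa=\kappa_0+O(\eps)$.

It remains to check that this orbit returns to the origin. Invariance of $M$ gives $u=\eta[-h(0)V^q/r^2+O(\eps|V|)]$ on $M$, and hence
\[
\kappa V'=\eps|G_v(0,0)|\,V+\eta\,g'(0)h(0)V^q/r^2+O(\eps^2|V|).
\]
The middle term has the sign of $V$ or vanishes if $q=1$, and is $O(\eps^2|V|)$ if $q\ge2$. Thus all orbits on $M$ tend to the origin as $\xi\to-\infty$. Our orbit is therefore a pulse, and $V$ is bounded uniformly in $\eps$.

Centre the pulse by $\hat u'(0)=0$. The difference $\psi=\hat u-\phi$ tends to zero uniformly, by continuous dependence on bounded intervals and by the invariant manifolds in the tails. It satisfies $L_0\psi=O(\eta+\psi^2)$. On bounded functions $L_0$ is Fredholm with kernel spanned by $\phi'$. Since $\psi'(0)=0$ and $\phi''(0)\ne0$, it follows that $\|\psi\|_{C^2}\le C\|L_0\psi\|_\infty$, so $\psi=O(\eta)$. Finally, \eqref{tw} gives $\kappa V'=-g(\phi)+O(\eps)$. We have proved the following.

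\begin{theorem}\label{T1}
For small $\gamma$ there is a pulse $(\hat u,\eps V)$ with speed $c=\eps^q(\kappa_0+O(\eps))$, such that
\[
\|\hat u-\phi\|_{C^2}\le C\eta,\qquad |V|\le C,\qquad |V-W/\kappa_0|\le C\eps(1+|\xi|).
\]
For $\xi\ge0$ we also have $|\hat u|+|V|\le C\ee^{-r\xi/2}$.
\end{theorem}

For FHN, \eqref{kappa} reduces to the speed given in Ref.~\cite{BB}. The estimates here and in the next subsection are locally uniform when the kinetics depend smoothly on a parameter.

\subsection{Asymptotic structure of the spectrum}

The essential spectrum of $\LL$ approaches the imaginary axis as $\gamma\to0$. To move it away, we work in
\[
X=L^2(\ee^{2\delta\xi}\dd\xi),\qquad \delta=r/4,
\]
with Sobolev spaces $X^1,X^2$ and dual $X^*=L^2(\ee^{-2\delta\xi}\dd\xi)$.

\emph{The weight does not change the spectrum in $\re\lambda\ge0$.} The spatial exponents $\nu$ of $\LL-\lambda$ at the rest state satisfy
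\[
(\lambda-\nu^2-c\nu+r^2)\,(\lambda-c\nu-\gamma G_v)=\gamma F_vG_u\le0.
\]
If $\re\lambda\ge0$ and $-\delta\le\re\nu\le0$, both factors have positive real part. Their product is then not in $(-\infty,0]$, so no exponent lies in this strip. The coefficients of $\LL$ converge exponentially to the same limits at both ends. By the theory of exponential dichotomies~\cite{Sandstede}, $\LL-\lambda$ is therefore Fredholm of index zero in both spaces, with the same eigenfunctions and Jordan chains. The same is true of the transposed operator.

\emph{Elimination of the slow component.} Write an eigenfunction as $(A,\eps B)$ and put $\lambda=c\mu$. The second equation gives
\[
B=\kappa^{-1}R_\mu G_uA,\qquad R_\mu=(\mu-\partial_\xi-\eps G_v/\kappa)^{-1}.
\]
At $\eps=0$ this resolvent is $R^0_\mu k(\xi)=\int_0^\infty\ee^{-\mu y}k(\xi+y)\,\dd y$, whose norm on $X$ is at most $1/(\re\mu+\delta)$. Hence, for $\re\mu\ge-\delta/2$, the operator $R_\mu$ is uniformly bounded and $R_\mu=R_\mu^0+O(\eps)$. The first equation becomes
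\begin{gather}
[L_0-\lambda+\eta\mathcal K(\mu)]A=0,\label{schur}\\
\mathcal K(\mu)=\kappa\partial_\xi+\eta^{-1}\bigl(F_u-f'(\phi)\bigr)-\kappa^{-1}P_VR_\mu G_u.\nonumber
\end{gather}
By Theorem~\ref{T1}, $\mathcal K(\mu):X^1\to X$ is uniformly bounded. It is analytic in $\mu$.

In the same half-plane, $(L_0-\lambda)^{-1}:X\to X^1$ has norm at most $C(1+|\lambda|^{-1}+|\lambda-\sigma_0|^{-1})$. A Neumann series thus confines the spectrum to
\[
|\lambda|\le C\eta\qquad\text{or}\qquad|\lambda-\sigma_0|\le C\eta .
\]

\emph{Reduction to a scalar equation.} Let $(\sigma,\psi)$ be $(\sigma_0,\chi)$ or $(0,\phi')$. For $\lambda$ near $\sigma$, write $A=\psi+A^\perp$ with $\ip{\psi}{A^\perp}=0$. The complementary part of \eqref{schur} determines $A^\perp=O(\eta)$ in $X^2$. What remains is the analytic equation
\begin{equation}\label{E}
E(\lambda):=(\sigma-\lambda)\|\psi\|^2+\eta\ip{\psi}{\mathcal K(\mu)\psi}+O(\eta^2)=0.
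\end{equation}
Both eliminations amount to multiplication by invertible analytic operator functions. This preserves algebraic multiplicities~\cite{GS}, which therefore equal the orders of the zeros of $E$. Near $\sigma_0$, Rouch\'e's theorem gives exactly one simple eigenvalue $\sigma_1=\sigma_0+O(\eta)$.

Near zero we have $E(0)=0$, because $\pulse'$ is an eigenfunction. Subtracting $E(0)$ removes the part of $\mathcal K$ that does not depend on $\mu$:
\[
-E(c\mu)/c=\mu\|\phi'\|^2+\kappa^{-2}\ip{\phi'}{P_V(R_\mu-R_0)G_u\phi'}+O(\eta).
\]
Theorem~\ref{T1} gives $G_u=g'(\phi)+O(\eps)$ and
\[
P_V=q\,h(\phi)(W/\kappa_0)^{q-1}+O(\eps(1+|\xi|)).
\]
The growth of the last error is harmless, since $(1+|\xi|)\phi'\in X^*$. Integration by parts gives
\[
(R^0_\mu-R^0_0)\,[g(\phi)]'=\mu R^0_\mu\,g(\phi).
\]
Using \eqref{p} and \eqref{kappa}, we obtain
\begin{equation}\label{limit}
-E(c\mu)/c=\|\phi'\|^2\,\mu D(\mu)+O(\eps),
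\end{equation}
uniformly on bounded subsets of $\re\mu\ge-\delta/2$. The remaining eigenvalues have bounded $\mu$, so Rouch\'e's theorem accounts for all of them.

\begin{theorem}\label{T2}
For small $\gamma$, the operator $\LL$ has the simple eigenvalues $\sigma_1=\sigma_0+O(\eta)$ and $0$. Each zero $\mu_j$ of $D$ with $\re\mu_j>0$ gives as many eigenvalues $c(\mu_j+o(1))$ as its order. If $D$ has no imaginary zeros, there is no other spectrum in $\re\lambda\ge0$, and the index is
\[
1+\#\{\mu:\ \re\mu>0,\ D(\mu)=0\}.
\]
\end{theorem}

\subsection{Eigenfunctions and shift selection}

The transposed problem reduces in the same way, in $X^*$. Its solutions can be normalized so that
\begin{equation}\label{left}
w^u=\psi+O(\eta),\qquad \eps w^v=-\kappa^{-1}R_\mu^\top P_Vw^u,
\end{equation}
with the first estimate holding in the weighted $H^1$ norm.

At $\lambda=\sigma_1$ we have $R_\mu=O(\eta)$, and the argument also works without the weight. The slow components of the right and left eigenfunctions are then $O(\eps^{q+1})$ and $O(\eps^{q-1})$. At $\lambda=0$ they are $O(\eps)$ and $O(\eps^{-1})$. These are the orders found formally in Ref.~\cite{MB}.

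By \eqref{left},
\[
\ip{\w}{\pulse}=\ip{w^u}{\hat u}-\kappa^{-1}\ip{P_Vw^u}{R_\mu V}.
\]
In particular, $\ip{\w_1}{\pulse}=\ip{\chi}{\phi}+O(\eta)$.

Now consider a small eigenvalue, with $\lambda/c\to\mu$. The first term tends to $\ip{\phi'}{\phi}=0$. For the second, Theorem~\ref{T1} and dominated convergence give $V\to W/\kappa_0$ in $X$, and
\[
R^0_\mu W(\xi)=\int_0^\infty\frac{1-\ee^{-\mu y}}{\mu}\,g(\phi(\xi+y))\,\dd y.
\]
Consequently
\begin{equation}\label{overlap}
\ip{\w}{\pulse}\to\|\phi'\|^2\,\frac{D(\mu)-D(0)}{\mu}.
\end{equation}
For the translational mode this limit is $-q\tau\|\phi'\|^2$. At a zero $\mu_j$ of $D$ it is $-(q+1)\|\phi'\|^2/\mu_j$.

The condition of the third selector thus converges, locally in $C^1$ with respect to $y$, to
\begin{equation}\label{y3}
\bar\rho(y):=-\frac{\int_{I_y}\phi'\,\dd\xi}{\int_{I_y}\chi\,\dd\xi}=\frac{q\tau\|\phi'\|^2}{\ip{\chi}{\phi}}.
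\end{equation}
To solve it, put $\rho=-\phi'/\chi$. The eigenvalue equations give
\[
\chi^2\rho'=-\sigma_0\int_\xi^\infty\chi\phi'\,\dd\xi'>0.
\]
Also $\rho$ is odd, and it is unbounded because $\chi$ decays faster than $\phi'$. The function $\bar\rho$ is the average of $\rho$ over $I_y$ with weight $\chi$. It is therefore odd and unbounded too, and has positive derivative. Hence \eqref{y3} has exactly one root $y_3$, which is simple and positive.

The condition of the second selector is within $O(\eta)$ in $C^1$ of $\phi(y+x_s/2)=\phi(y-x_s/2)$. The only root of the latter is $y=0$, and it is simple. For the first selector we use $\|w_1^u-\chi\|=O(\eta)$. These facts give the following.

\begin{theorem}\label{T3}
Fix $x_s>0$ and let $U_*(y)=\ip{\chi}{\phi}/\int_{I_y}\chi\,\dd\xi$. Seek the shifts of the second and third selectors in a fixed interval containing $0$ and $y_3$ in its interior. For small $\gamma$ these shifts are unique, and the three predictions satisfy
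\[
U^{(1)}=\min_yU_*(y)+O(\eps^q),\qquad U^{(2)}=U_*(0)+O(\eps^q),\qquad U^{(3)}\to U_*(y_3).
\]
Each extra unstable mode has limiting amplitude
\[
\mathcal A_{\w}\to U_s\int_{I_y}\phi'\,\dd\xi+\frac{(q+1)\|\phi'\|^2}{\mu_j},
\]
locally uniformly in $(U_s,y)$. This limit never vanishes for real $U_s$ and $y$, because $\mu_j$ is not real.
\end{theorem}

\section{Methods}

We count the zeros of $D$ by comparison with limiting kernels. If densities converge in $L^1$, their functions $D$ converge uniformly in $\re\mu\ge0$. Suppose the limit has no imaginary zeros. Since it tends to $1$ at infinity, Rouch\'e's theorem shows that the number of unstable zeros is eventually that of the limit.

The limit we need is the uniform density on $[1-\theta,1+\theta]$, with $0<\theta\le1$. It gives
\begin{equation}\label{box}
D_\theta(z)=1+q\,\ee^{-z}\,\frac{\sinh\theta z}{\theta z}.
\end{equation}
Let the gain $q$ increase continuously from $0$. Zeros with $\re z\ge0$ are absent for $q<1$, and always satisfy $|z|\le q/\theta$. They can therefore enter or leave only across the imaginary axis.

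Taking real and imaginary parts shows that imaginary zeros occur exactly at $z=\pm\ii\pi j$, for integers $j\ge1$ with
\begin{equation}\label{cross}
(-1)^{j+1}q\sin(\pi j\theta)=\pi j\theta.
\end{equation}
At such a point,
\[
\frac{\dd\log q}{\dd z}=1-\theta\coth\theta z+\frac1z
\]
has real part $1$. Every crossing is thus simple and goes from left to right. If \eqref{cross} holds for no $j$, the number of unstable zeros is
\begin{equation}\label{count}
n(q,\theta)=2\,\#\{j\ge1:\ (-1)^{j+1}q\sin(\pi j\theta)>\pi j\theta\}.
\end{equation}
For $\theta<1$ and $j\ge2$ we have $|\sin\pi j\theta|<j\sin\pi\theta$, so the pair $j=1$ crosses first.

\section{Results}

In each result below the kinetics are fixed first, and $\gamma$ is then taken sufficiently small.

\subsection{FitzHugh-Nagumo and Mitchell-Schaeffer}

Let $q=1$. For $\re\mu\ge0$ and $\mu\ne0$, the Laplace transform of a probability density has modulus strictly less than one. Hence $|D(\mu)-1|<1$ there, while $D(0)=2$. Theorem~\ref{T2} now gives the index.

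\begin{theorem}\label{T4}
Under (A1)--(A3) with $q=1$, the slow pulse has index one.
\end{theorem}

For FHN this recovers the result of Flores~\cite{Flores}. It also covers the Mitchell-Schaeffer model~\cite{MS} with the smoothed switch used in Ref.~\cite{MB}. There $v$ is the decrease of the gating variable from its rest value, $h=(1-u)u^2$, and $g$ is increasing.

\subsection{Karma and other models with a large recovery exponent}

We now fix $f,g,h$ and let $q$ grow. Suppose that
\begin{equation}\label{orders}
h(u)=h_0u^{k-1}+O(u^k),\qquad g(u)=g_0u^m+O(u^{m+1}),
\end{equation}
with $h_0,g_0>0$ and integers $k,m\ge1$. FHN with recovery term $v^q$ has $k=m=1$. The Karma model has $k=3$ and $m=1$ when its switch is a hyperbolic tangent, shifted so that $g(0)=0$.

The kernel is unchanged by rescaling $g$, so we may assume $W(-\infty)=1$. Put $b=mr$. As $\xi\to-\infty$,
\[
g(\phi)\sim g_1\ee^{b\xi},\qquad 1-W\sim(g_1/b)\ee^{b\xi},\qquad h(\phi)\phi'\sim h_1\ee^{kr\xi},
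\]
with $g_1,h_1>0$. Define $\ell$ by $\ee^{b\ell}=qg_1/b$, and put $x=\xi+\ell$. For fixed $x$, both $W^q$ and $W^{q-1}$ tend to $\exp(-\ee^{bx})$.

For $\xi\le0$ we have $1-W\ge C^{-1}\ee^{b\xi}$. In this range $\ee^{kr\ell}h(\phi)\phi'W^{q-1}$ is therefore bounded by $C\exp(krx-\ee^{bx}/C)$. For $\xi\ge0$ we have $W\le\min(1/2,\,C\ee^{-b\xi})$. That range contributes an amount exponentially small in $q$, even after multiplication by $\ee^{bx}$. It follows that
\[
\pi_q(x):=N^{-1}h(\phi)\phi'W^{q-1}\ \longrightarrow\ \pi_\infty(x):=\frac{b\,\exp(krx-\ee^{bx})}{\Gamma(k/m)}
\]
in $L^1((1+\ee^{bx})\dd x)$. The limit satisfies $\int\ee^{bx}\pi_\infty\,\dd x=k/m$.

With $t=y-\ell$, the definition \eqref{p} reads
\[
q\,\ee^{-by}p(y)=Q_q(t):=\frac b{g_1}\,\ee^{-bt}\int g(\phi(x+t))\,\pi_q(x)\,\dd x.
\]
Since $g(\phi(\xi))\le C\min(1,\ee^{b\xi})$, we have $|Q_q(t)|\le C\min(1,\ee^{-bt})$. When $q\to\infty$ and $t\to-\infty$ together, dominated convergence gives $Q_q(t)\to bk/m=kr$. Substituting $y=\ell s$, we find
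\[
\frac1\ell\,D\Bigl(b+\frac z\ell\Bigr)=\frac1\ell+\int_0^\infty Q_q(\ell(s-1))\,\ee^{-zs}\,\dd s\ \longrightarrow\ kr\,\frac{1-\ee^{-z}}z,
\]
locally uniformly in $z\in\mathbb C$. The limit has simple zeros at $z=2\pi\ii j$, $j\ne0$. Hurwitz's theorem and Theorem~\ref{T2} give the following.

\begin{theorem}\label{T5}
Assume \eqref{orders}. For each fixed integer $j\ne0$ and all large $q$, the function $D$ has a simple zero
\[
\mu_j=mr\Bigl(1+\frac{2\pi\ii j+o(1)}{\log q}\Bigr).
\]
Consequently, for any $n$ and all sufficiently large $q$, the slow pulse has index greater than $n$ for small $\gamma$.
\end{theorem}

\subsection{FitzHugh-Nagumo with steep activation of recovery}

A large exponent is not necessary. Consider, for any $q\ge2$,
\begin{equation}\label{model}
F=u(1-u)(u-\beta)-v^q,\qquad G=\alpha u^m-v,
\end{equation}
with $0<\beta<1/2$ and $\alpha>0$. The case $q=3$, $m=1$ is the cubic recovery model of Ref.~\cite{MB}. The kernel does not depend on $\alpha$. If $\alpha\ge\beta^{-m}$, the origin is the only equilibrium with $u\ge0$. If in addition $q$ and $m$ are odd, it is the only equilibrium.

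Here $r=\sqrt\beta$. Define $a>0$ by
\[
\cosh a=\frac{1+\beta}{\sqrt{(2-\beta)(1/2-\beta)}}.
\]
In the variable $t=r\xi/a$, the nucleus is a constant multiple of
\[
S(t)=\frac{1+\cosh a}{\cosh a+\cosh at}=\Bigl(1+\frac{\sinh^2(at/2)}{\cosh^2(a/2)}\Bigr)^{-1}.
\]
Let $\beta\to1/2$, so that $a\to\infty$, and let $m$ vary so that
\begin{equation}\label{regime}
\frac{\log m}{a}\to1-\theta,\qquad 0<\theta\le1.
\end{equation}
Equivalently, $m=(1/2-\beta)^{-(1-\theta)/2+o(1)}$.

We have $S\le\min(1,4\ee^{a(1-|t|)})$ and $|S'|\le Ca\,\ee^{-a||t|-1|}$. Thus $S'$ converges weakly to the difference of unit masses at $t=-1$ and $t=1$. For $0<|t|<1$ we have $m(1/S-1)=\ee^{a(|t|-\theta+o(1))}$. Hence $S^m$ converges in $L^1$ to the indicator of $[-\theta,\theta]$.

The function $\widetilde W(t)=\int_t^\infty S^m$ then converges uniformly, to a limit with values $2\theta$ at $t=-1$ and $0$ at $t=1$. In these units the kernel is
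\[
\frac{\int S'(t)\,\widetilde W(t)^{q-1}S(t+y)^m\,\dd t}{\int S'(t)\,\widetilde W(t)^q\,\dd t}.
\]
By continuity of translations in $L^1$, it converges in $L^1$ to the uniform density on $[1-\theta,1+\theta]$. Therefore $D(rz/a)\to D_\theta(z)$ uniformly in $\re z\ge0$. The bounds on $S$ and $S'$ also keep every exponential moment of the kernel bounded. By Vitali's theorem, the convergence is locally uniform in $\mathbb C$ as well. The count \eqref{count} now applies.

\begin{theorem}\label{T6}
Let $q\ge2$ and $0<\theta\le1$, and suppose that \eqref{cross} holds for no $j$. In the regime \eqref{regime}, with $\beta$ close enough to $1/2$, the slow pulse of \eqref{model} has index exactly $1+n(q,\theta)$. In particular, the index is one if and only if
\[
q\sin\pi\theta<\pi\theta.
\]
For each $q\ge2$, it is arbitrarily large when $\theta$ is small.
\end{theorem}

For example, $\theta=1/2$ gives index exactly three for $2\le q\le7$. Fixed $m$ corresponds to $\theta=1$ and gives index one.

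\subsection{Modulated pulses}

The change of index has a nonlinear counterpart. Fix $q\ge2$, and let $\theta_q\in(0,1)$ solve $q\sin\pi\theta=\pi\theta$. At $\theta_q$, the only zeros of \eqref{box} with $\re z\ge0$ are the simple zeros $\pm\ii\pi$.

Take a short interval around $\theta_q$. Fix a large $m$, and let $\beta$ vary so that $1-(\log m)/a$ runs through this interval. The convergence just proved is uniform over the interval, by compactness. Together with \eqref{limit}, it shows that for small $\gamma$ there is a simple eigenvalue $\lambda(\beta)$ near $\ii\pi cr/a$. Its real part has opposite signs at the two ends of the interval. Apart from it, its conjugate and $0$, no eigenvalue meets the imaginary axis.

Since $0$ is simple and the kinetics are polynomial, the implicit function theorem shows that the pulse is analytic in $\beta$. So is $\lambda(\beta)$. Hence $\re\lambda$ changes sign at an isolated zero $\beta_0$, where $\lambda=\ii\omega_0$ with $\omega_0>0$. We use the Lyapunov-Schmidt approach to Hopf bifurcation~\cite{CR}, with a degree argument in place of transversality, as in Ref.~\cite{AY}.

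Seek solutions $\mathbf U(y,s)$ that are $2\pi$-periodic in $s=\omega t$, where $y=x/\ell-\omega t$ and $\ell>0$ is unknown. They satisfy
\begin{equation}\label{per}
\omega(\partial_s-\partial_y)\mathbf U=\bigl(\ell^{-2}\partial_y^2U_1+F(\mathbf U),\ \gamma G(\mathbf U)\bigr).
\end{equation}
The space $Z=H^1(S^1;H^1(\mathbb R))$ is an algebra. Thus \eqref{per} defines a map into $Z^2$, smooth also in $(\omega,\ell,\beta)$, on the fixed space
\[
\{\mathbf U\in Z^2:\ (\partial_s-\partial_y)\mathbf U\in Z^2,\ \partial_y^2U_1\in Z\}.
\]
The pulse gives the solutions $\pulse(\ell y)$ with $\ell=c/\omega$.

After undoing the scaling, the linearization acts on the $j$th harmonic as $\LL-\ii j\omega$. On $H^1$, the operator $(\ii j\omega-c\partial+\gamma)^{-1}$ has norm at most $1/\gamma$. For large $|j|$, the operator $(\ii j\omega-c\partial-\partial^2)^{-1}$ has norm $O(1/|j|)$, and its composition with $\partial^2$ has norm at most one. A Neumann series then inverts the high harmonics uniformly. At $(\omega_0,\beta_0)$ the linearization is therefore Fredholm of index zero. Its kernel comes from the simple eigenvalues at $j=0,\pm1$.

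We remove the kernel at $j=0$ by a phase condition in $y$. The parameter $\ell$ covers the corresponding cokernel. Indeed, substituting $\pulse(\ell y)$ into \eqref{per} leaves a residual proportional to $(\omega\ell-c)\pulse'$, and $\pulse'$ is not in the range of $\LL$.

The reduction leaves one complex equation for the amplitude $z$ of the critical first harmonic. By invariance under shifts of $s$, we may take $z$ real, and the equation has the form $z\Psi(z,\omega,\beta)=0$ with $\Psi$ continuous. At $z=0$, the function $\Psi$ is the scalar reduction of $\LL-\ii\omega$ at its simple eigenvalue. It thus equals $\lambda(\beta)-\ii\omega$ times a nonvanishing factor. Because $\re\lambda$ changes sign, this map of $(\omega,\beta)$ has degree $\pm1$ at its isolated zero $(\omega_0,\beta_0)$. A zero therefore persists for every small $z>0$.

\begin{theorem}\label{T7}
For every $q\ge2$, all large $m$ and all small $\gamma$, the slow pulse of \eqref{model} undergoes a Hopf bifurcation at some $\beta_0\in(0,1/2)$. That is, there are localized solutions, periodic and nonconstant in time in a uniformly moving frame, which converge to the pulse while their parameters $\beta$ converge to $\beta_0$.
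\end{theorem}

\subsection{Predicted curves for quadratic kinetics}

Finally we evaluate Theorem~\ref{T3} for $f=u^2-u$, $h=1$ and $g=\alpha u$. This is the rescaled small-threshold approximation of FHN~\cite{IB}. Here
\[
\phi=\tfrac32\sech^2(\xi/2),\qquad\chi=\sech^3(\xi/2),\qquad\|\phi'\|^2=\tfrac65,\qquad\ip{\chi}{\phi}=\tfrac{9\pi}8.
\]
Since $\chi$ decreases for $\xi>0$, the first two predictions have the same limit, and the third is strictly larger.

Put $z=1/(1+\ee^\xi)$. Then $\phi=6z(1-z)$, $W=6\alpha z$ and $\int_\xi^\infty W=-6\alpha\log(1-z)$. Hence
\begin{align*}
q\tau&=-(q+1)(q+2)\int_0^1(2z-1)z^{q-1}\log(1-z)\,\dd z\\
&=(q+2)\Bigl[\frac2{q+1}+\frac{q-1}q\sum_{j=1}^q\frac1j\Bigr].
\end{align*}
As $x_s\to0$, the left-hand side of \eqref{y3} tends to $\frac32\sinh(y/2)$. It follows that
\begin{equation}\label{ratio}
\lim_{x_s\to0}\lim_{\gamma\to0}\frac{U^{(3)}}{U^{(2)}}=\Bigl[1+\Bigl(\frac{32\,q\tau}{45\pi}\Bigr)^2\Bigr]^{3/2}.
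\end{equation}
For $q=1$ we have $q\tau=3$, and the ratio is about $1.8$. For $q=3$ we have $q\tau=155/18$, and the ratio is about $10.5$. For large $q$ it grows like $(q\log q)^3$.

Ref.~\cite{MB} reports overestimates by a factor of about two for $q=1$, and by an order of magnitude for $q=3$. Those figures concern wide stimuli, cubic $f$ and comparison with simulations, so the agreement is only qualitative.

\section{Discussion}

\paragraph{The question considered here} was whether the slow pulse has the spectral structure on which the linear ignition theory rests. For monotone two-component kinetics with small $\gamma$, the answer is contained in the scalar function $D$, which is computed from the critical nucleus by quadratures.

\paragraph{The first lesson is that degeneracy changes the stability problem.} A pulse that slows down deposits more of the recovery variable per unit length, and is later pushed harder by it. The push scales as $c^{-q}$, and $p$ is the distribution of the distance travelled before it acts. With gain one this feedback cannot sustain oscillations, but with any gain $q\ge2$ it can. The extra growth rates are of order $\gamma^{q/(q+1)}$, so they are not seen in the leading-order eigenvalue problem.

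\paragraph{The second lesson is that one kernel controls both difficulties.} The zeros of $D$ give the extra modes, and its slope at the origin gives the bias of the third selector. The first two selectors converge to predictions based on the nucleus alone, whatever the index. When the index exceeds one, however, the equation $\mathcal A_{\w_1}=0$ no longer describes the centre-stable space of the pulse. By Theorem~\ref{T3}, the linearized solution then grows for every bounded choice of amplitude and shift.

\paragraph{Further directions.} We have not evaluated the index at the particular degenerate parameter values simulated in Ref.~\cite{MB}, and our results do not contradict those computations. Theorem~\ref{T3} describes the predictions of the linear theory; it does not bound their distance from the true threshold. It also remains open which solution attracts threshold trajectories when the index exceeds one. The modulated pulses of Theorem~\ref{T7} are natural candidates, and deciding this would begin with the direction of their bifurcation.

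\end{document}
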